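\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cB}{\mathcal B}
\newcommand{\bx}{\mathbf x}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\begin{frontmatter}
\title{Uniform asymptotics and late collisions of higher order smooth positons and breather positons of an extended nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positons of arbitrary order $N$ of the nonlinear Schr\"odinger equation with third and fourth order dispersion coefficients $\alpha$ and $\gamma$. We prove that at large times a smooth positon is close to an explicit sum of solitons and second order positons. The error constant depends only on $N$, so the formula is uniform in $\alpha$, $\gamma$ and the eigenvalue. If $3\alpha^2+8\gamma\ge0$, the familiar logarithmic splitting law holds uniformly for all eigenvalues. If $3\alpha^2+8\gamma<0$ and $N\ge3$, solitons that have already separated can meet again at arbitrarily late times, double their amplitude and separate once more. These collisions are located by the zeros of generalized Hermite polynomials. We also show that, far from their core, breather positons of any order reduce locally to solutions of order at most two. For the flows of order $d$ of the hierarchy the corresponding bound is $\lfloor d/2\rfloor$ on a zero background and $\lceil d/2\rceil$ on a plane wave.
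\end{abstract}

\begin{keyword}
Extended nonlinear Schr\"odinger equation \sep positons \sep generalized Darboux transformation \sep generalized Hermite polynomials
\end{keyword}
\end{frontmatter}

\section{Introduction}

Integrable wave equations have localized solutions in which several spectral parameters coincide. Matveev constructed such solutions for the Korteweg--de Vries equation and called them positons \cite{Mat}. For the focusing nonlinear Schr\"odinger (NLS) equation their analogues are regular, and are known as smooth positons, multiple pole solutions or high order solitons. On a plane wave the same degeneration produces breather positons (b-p) \cite{Wang,PB}.

A smooth positon of order $N$ normally splits into $N$ equal solitons whose distances grow like $\log|t|$. For the NLS equation, Zakharov and Shabat found this for $N=2$ \cite{ZS}. Olmedilla conjectured the general law \cite{Olm}, and Schiebold proved it \cite{Sch}. For the Hirota equation it was obtained by Cen and Fring for $N=2$ \cite{CF}, and by Zhang and Ling for all $N$ \cite{ZL}. Koch and Tataru described the whole multisoliton manifold, including multiple eigenvalues and the decomposition into distant groups of solitons \cite{KT}. Large order limits are treated in \cite{BB,LZ}.

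In this work we consider the extended NLS equation (ENLSE) \cite{AA}
\begin{multline}\label{eq}
iq_t+q_{xx}+2|q|^2q-i\alpha(q_{xxx}+6|q|^2q_x)\\
+\gamma(q_{xxxx}+8|q|^2q_{xx}+2q^2q^*_{xx}+4q|q_x|^2+6q_x^2q^*+6|q|^4q)=0 ,
\end{multline}
with real $\alpha$ and $\gamma$. Zhou and Chen constructed its high order solitons and estimated the second order one at large times \cite{ZC}. Monisha, Vishnu Priya, Senthilvelan and Rajasekar constructed its positons and b-p solutions up to order four \cite{MPSR}. For $N=2$ and the eigenvalue $\lambda_1=(ia-b)/2$, $a>0$, they found the displacement
\begin{equation}\label{kappa}
\begin{gathered}
\Delta(t)=a^{-1}\log(4a^2|\kappa t|),\\
\kappa=a(\alpha-4b\gamma)+i(1+3b\alpha+2a^2\gamma-6b^2\gamma).
\end{gathered}
\end{equation}
Their constant $\hat\kappa$ equals $|\kappa|^2$. For the NLS and Hirota equations $\kappa$ never vanishes, but for the ENLSE it can. Hence no formula of this type can hold uniformly in the parameters.

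We obtain a description that is uniform, for every $N$. Theorem~\ref{local} shows that, far from their core, positons and b-p solutions of \eqref{eq} are locally of order at most two, and it extends this to the whole hierarchy. Theorem~\ref{main} resolves the smooth positon on the whole line into explicit solitons and second order positons, with constants that depend only on $N$. Theorems~\ref{classical} and \ref{late} then give a dichotomy. For $3\alpha^2+8\gamma\ge0$ the logarithmic law is uniform in the eigenvalue. For $3\alpha^2+8\gamma<0$ separated solitons can collide again, at times of order $|\kappa|^{-2}$. We are not aware of earlier statements of these four results.

Several of our tools are classical. We use the Pad\'e table and its block structure \cite{Gragg}, in the matrix form familiar from orthogonal polynomials \cite{FIK}. Our determinants obey a Toda equation, in line with the complex Toda model of soliton trains \cite{GKUE}. The generalized Hermite polynomials come from the fourth Painlev\'e equation \cite{NY}. The use of zeros of special polynomials to locate waves is known from rogue wave patterns \cite{YY,CWWZ}.

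Section~2 sets up the Darboux transformation and two lemmas on it. Section~3 gives the positons of order one and two and reduces higher orders to lower ones. Section~4 treats b-p solutions and the hierarchy. Section~5 contains the asymptotic analysis of smooth positons, and Section~6 concludes.

\section{Generalized Darboux transformation of \eqref{eq}}

We use the Lax pair of \cite{MPSR}, whose spatial part is
\[
\Psi_x=\begin{pmatrix}-i\lambda&q\\-q^*&i\lambda\end{pmatrix}\Psi .
\]
The seed is $q_0=ce^{i\varphi}$, with $c\ge0$ and $\varphi=2c^2(1+3\gamma c^2)t$. We assume $\lambda_1\ne ic$, and $\sigma_1,\sigma_2,\sigma_3$ denote the Pauli matrices. Let $\mu=\sqrt{\lambda^2+c^2}$, with $\mu=\lambda$ if $c=0$, and let $\xi=\lambda+\mu$. Near $\lambda_1$ the seed has the eigenfunctions
\begin{gather}
\Psi=e^{i\varphi\sigma_3/2}E\begin{pmatrix}e^{-i\theta}\\ \mathcal N e^{i\theta}\end{pmatrix},\qquad
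E=\begin{pmatrix}1&-ic/\xi\\-ic/\xi&1\end{pmatrix},\qquad \theta=\mu P,\label{psi}\\
P(\lambda)=x+2t\bigl(\lambda-2\alpha\lambda^2-4\gamma\lambda^3+c^2(\alpha+2\gamma\lambda)\bigr).\notag
\end{gather}
The norming function $\mathcal N(\lambda)$ is holomorphic and nonzero at $\lambda_1$. It contains the internal parameters that produce triangular and circular b-p patterns. We work with the variable
\[
w=\frac{\lambda-\lambda_1}{ia},\qquad\text{so that}\qquad \lambda-\lambda_1^*=ia(1+w).
\]
Fix a circle $\Gamma=\{|w|=w_0\}$, $w_0\le1/4$, whose closed disc does not contain $\lambda=ic$. For $c=0$ we take $w_0=1/4$.

Write $A^\sharp(\lambda)=A(\lambda^*)^*$. A \emph{Darboux matrix of degree $n$} is a polynomial matrix
\[
T=\begin{pmatrix}A&B\\-B^\sharp&A^\sharp\end{pmatrix},\qquad A\text{ monic of degree }n,\quad \deg B<n .
\]
Let $Q(T)$ be $2i$ times the coefficient of $\lambda^{n-1}$ in $B$. Then $Q$ is additive under products. The generalized Darboux transformation \cite{MS,GLL} states the following. If $\Psi$ is an eigenfunction that does not vanish at $\lambda_1$, and $T$ is the Darboux matrix of degree $N$ with $T\Psi=O(w^N)$, then $q_N=q_0+Q(T)$ solves \eqref{eq}. We call $q_N$ a \emph{solution of order $N$}. Cramer's rule turns this into the determinant formula of \cite{MPSR}.

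\begin{lem}\label{compare}
Let $W$ be a $2\times2$ matrix, holomorphic at $w=0$, whose determinant vanishes there to order $n$. There is a unique Darboux matrix $T$ of degree $n$ for which $TW^{-1}$ is holomorphic at $w=0$. Put $Q[W]=Q(T)$. Then $|Q[W]|\le Ca$. If $W$ and $\widetilde W$ are two such matrices of the same order $n$, holomorphic in the closed disc and invertible there for $w\ne0$, then
\begin{equation}\label{cmp}
|Q[W]-Q[\widetilde W]|\le Ca\max_\Gamma\|\widetilde W^{-1}W-I\| .
\end{equation}
The constant $C$ depends only on $n$ and $w_0$.
\end{lem}

\begin{proof}
By the Smith normal form, each row of $T$ must satisfy $n$ complex linear conditions. This gives $4n$ real equations for $4n$ real unknowns. The conditions force the real polynomial $\det T=AA^\sharp+BB^\sharp$ to vanish to order $n$ at $\lambda_1$, and hence at $\lambda_1^*$. For a solution of the homogeneous system this polynomial has degree less than $2n$, so it is zero. It equals $|A|^2+|B|^2$ on the real line, and so $A=B=0$. This proves existence and uniqueness.

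For the actual solution the same argument gives $\det T=(\lambda-\lambda_1)^n(\lambda-\lambda_1^*)^n$. Thus $|A|^2+|B|^2=|\lambda-\lambda_1|^{2n}$ on the real line. It follows that $a^{-n}T$ has bounded coefficients as a polynomial in $w$. Hence $|Q[W]|\le Ca$, and $a^{-n}T$ and its inverse are bounded on $\Gamma$.

The matrix $\widetilde TT^{-1}$ tends to $I$ at infinity and has poles only at $\lambda_1$ and $\lambda_1^*$. The difference $Q(\widetilde T)-Q(T)$ is $2i$ times the $(1,2)$ entry of the sum of the two residues. These residues have equal norms, because $T^\sharp=\sigma_2T\sigma_2$ entrywise. Since $TW^{-1}$ is invertible in the disc, $\widetilde T\widetilde W^{-1}WT^{-1}$ is holomorphic there. The residue at $\lambda_1$ is therefore
\[
\frac1{2\pi i}\oint_\Gamma\widetilde T\,(I-\widetilde W^{-1}W)\,T^{-1}\,d\lambda ,
\]
which gives \eqref{cmp}.
\end{proof}

The number $Q[W]$ does not change when $W$ is multiplied on the left by a holomorphic invertible matrix. For $\chi(w)$ holomorphic at $0$ we define
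\[
W_r(\chi)=\begin{pmatrix}w^r&0\\-\chi&1\end{pmatrix},\qquad \cB_r[\chi]=c+Q[W_r(\chi)E^{-1}].
\]
The Darboux matrix here is the one with $TE(1,\chi)^{\mathsf T}=O(w^r)$. So $\cB_r[\chi]$ depends only on $\chi$ modulo $w^r$, and
\begin{equation}\label{qN}
q_N=e^{i\varphi}\,\cB_N[\chi],\qquad \chi=\mathcal Ne^{2i\theta}.
\end{equation}
The map $T\mapsto\sigma_1T\sigma_1$ preserves Darboux matrices and conjugates $Q$, and $E$ commutes with $\sigma_1$. Hence $\cB_r[\chi]^*$ is the value generated by $E(\chi,1)^{\mathsf T}$. In particular
\begin{equation}\label{sym}
\cB_r[1/\chi]=\cB_r[\chi]^*\qquad\text{if }\chi(0)\neq0 .
\end{equation}

\begin{lem}\label{shift}
There are a real number $\vartheta$ and a function $\beta(w)$, holomorphic and nonzero at $0$, both depending only on $c$ and $\lambda_1$, with the following property. For integers $j_1,j_2\ge0$ and $\ell=j_1-j_2$,
\[
c+Q[W_r(\chi)\diag(w^{j_1},w^{j_2})E^{-1}]=e^{i\ell\vartheta}\,\cB_r[\beta^\ell\chi].
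\]
For $c=0$ one can take $\vartheta=0$ and $\beta=1+w$.
\end{lem}

\begin{proof}
Put $\xi_1=\xi(\lambda_1)$, $e^{i\vartheta}=\xi_1/\xi_1^*$ and $R=e^{i\vartheta\sigma_3/2}$. Let $T_+$ be the Darboux matrix with
\[
A=\lambda-\frac{\xi_1}2+\frac{c^2}{2\xi_1^*},\qquad B=-\frac{ic}2(e^{i\vartheta}-1).
\]
Multiplying out with $2\lambda=\xi-c^2/\xi$ gives $T_+E=RER^{-1}\diag(d_1,d_2)$, where
\[
d_1=\tfrac12(\xi-\xi_1)\Bigl(1+\frac{c^2}{\xi\xi_1^*}\Bigr),\qquad
d_2=\tfrac12(\xi-\xi_1^*)\Bigl(1+\frac{c^2}{\xi\xi_1}\Bigr).
\]
At $w=0$ the function $d_1$ has a simple zero. Also $d_2\ne0$ there, because $\xi_1$ is not real and $\mu(\lambda_1)\ne0$.

Set $D_+=\diag(w/d_1,1/d_2)R$. If $T$ belongs to $WD_+E^{-1}$ in the sense of Lemma~\ref{compare}, then $RTR^{-1}T_+$ belongs to $W\diag(w,1)E^{-1}$. Since $Q(T_+)=c(e^{i\vartheta}-1)$,
\[
c+Q[W\diag(w,1)E^{-1}]=e^{i\vartheta}\bigl(c+Q[WD_+E^{-1}]\bigr).
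\]
Interchanging $\xi_1$ and $\xi_1^*$ gives the same identity for $\diag(1,w)$, with $e^{-i\vartheta}$ and $D_-=\diag(1/d_2,w/d_1)R^{-1}$. We iterate these two identities and use
\begin{equation}\label{diag}
W_r(\chi)\diag(g_1,g_2)=\diag(g_1,g_2)\,W_r(\chi g_1/g_2).
\end{equation}
This proves the lemma with $\beta=e^{i\vartheta}wd_2/d_1$. If $c=0$, then $E=I$ and $T_+=ia\diag(w,1+w)$, and the same argument works with $\vartheta=0$.
\end{proof}

\section{Smooth positon solutions of ENLSE}

\subsection{First and second order solutions}

Let $c=0$ and $\chi=\chi_0+\chi_1w+\cdots$. We write $S_1(\chi_0)=\cB_1[\chi]$ and $S_2(\chi_0,\chi_1)=\cB_2[\chi]$. One Darboux step with a vector $\psi$ has the matrix $\lambda-\lambda_1^*-ia\,\psi\psi^\dagger/|\psi|^2$. It contributes $2a\psi_1\psi_2^*/|\psi|^2$, which has modulus at most $a$. The first step uses $(1,\chi_0)^{\mathsf T}$, and the second uses
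\[
(1,\chi_0)^{\mathsf T}+\frac{\chi_1}{1+|\chi_0|^2}\,(-\chi_0^*,1)^{\mathsf T}.
\]
Adding the contributions gives
\begin{equation}\label{S12}
S_1=\frac{2a\chi_0^*}{1+|\chi_0|^2},\qquad
S_2=2a\,\frac{2(1+|\chi_0|^2)\chi_0^*+\chi_1^*-\chi_1\chi_0^{*2}}{(1+|\chi_0|^2)^2+|\chi_1|^2}.
\end{equation}
We have $|S_2|\le2a$, with equality when $|\chi_0|=1$ and $\chi_1=0$. For $\chi_0$ in a bounded set, \eqref{S12} gives
\begin{equation}\label{S2est}
|S_2|\le Ca(|\chi_0|+|\chi_1|),\qquad |\nabla S_2|\le\frac{Ca}{1+|\chi_1|}.
\end{equation}

\subsection{Higher order solutions}

The results of this subsection hold for every $c\ge0$. Fix $N$ and write
\[
\chi=s\exp\Bigl(\sum_{j\ge1}p_jw^j\Bigr)=s\sum_{j\ge0}e_jw^j,\qquad s\ne0,
\]
with $e_j=0$ for $j<0$. For $0\le k\le N$ define
\[
\tau_k=\det(e_{N-k+i-j})_{i,j=1}^k,\qquad n_k=k(N-k).
\]
Then $\tau_0=\tau_N=1$, and $\tau_k$ is homogeneous of degree $n_k$ when $p_j$ has degree $j$. A prime will denote $\partial/\partial p_1$, so that $e_j'=e_{j-1}$. The determinant $\tau_k$ is the Schur function of the $k\times(N-k)$ rectangle. The dual Jacobi--Trudi formula and the hook formula \cite{Mac} give
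\begin{gather}
\tau_k(-p)=(-1)^{n_k}\tau_{N-k}(p),\label{dual}\\
\tau_k(p_1,0,0,\dots)=p_1^{n_k}\prod_{j=0}^{k-1}\frac{j!}{(N-k+j)!}.\label{hook}
\end{gather}
Up to the sign $(-1)^{k(k-1)/2}$, $\tau_k$ is the Hankel determinant of the derivatives of $e_{N-1}$. The Desnanot--Jacobi identity therefore gives the Toda equation
\begin{equation}\label{toda}
\tau_k'^2-\tau_k\tau_k''=\tau_{k-1}\tau_{k+1},\qquad 0<k<N .
\end{equation}

Call two polynomials $(A,B)$ in $w$ a \emph{Pad\'e pair} if $A+B\chi=O(w^N)$. The determinant of two Pad\'e pairs is divisible by $w^N$. A nonzero pair with $\deg A<N-k$ and $\deg B<k$ exists exactly when $\tau_k=0$. If $\tau_k\ne0$, there is a unique polynomial matrix
\begin{equation}\label{Vk}
V_k=Y(w)\diag(w^{N-k},w^k),\qquad Y=I+O(1/w)\quad(w\to\infty),
\end{equation}
whose rows are Pad\'e pairs. For $s=1$ its coefficients are polynomials in the $p_j$ divided by $\tau_k$. Its determinant is monic of degree $N$ and divisible by $w^N$, so it equals $w^N$. Consequently every Pad\'e pair is a polynomial combination of the rows of $V_k$. Also $V_kW_N(\chi)^{-1}$ is holomorphic and invertible at $0$, so $V_k$ may replace $W_N(\chi)$ in the definition of $\cB_N$.

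The next lemma bounds the size of the blocks in the Pad\'e table.

\begin{lem}\label{gap}
Suppose that $\Pi=\sum p_jw^j$ is a nonzero polynomial of degree at most $m$. Then no $m$ consecutive terms of $\tau_0,\dots,\tau_N$ all vanish.
\end{lem}

\begin{proof}
Let $\tau_k\ne0$ with $k<N$. Since $\tau_0=1$, it is enough to find $j$ with $k<j\le k+m$ and $\tau_j\neq0$. Let $(A,B)$ be the second row of $V_k$. Then $\deg B=k<N$, so $A\ne0$, and $\deg A=N-j$ for some $k<j\le N$.

Suppose $\tau_j=0$. Then there is a nonzero pair $(\tilde A,\tilde B)$ with $\deg\tilde A<N-j$ and $\deg\tilde B<j$. The determinant $A\tilde B-\tilde AB$ has degree less than $N$, so it vanishes. The new pair is thus a polynomial multiple of $(A,B)$, which contradicts $\deg\tilde A<\deg A$. Hence $\tau_j\neq0$.

Now put $F=A+B\chi=O(w^N)$. Then
\[
AB_w-A_wB+\Pi_wAB=(B_w+\Pi_wB)F-BF_w=O(w^{N-1}).
\]
The left side is a nonzero polynomial, because its last term has the highest degree. That degree is at most $N-j+k+m-1$. It must be at least $N-1$, and so $j\le k+m$.
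\end{proof}

We can now replace a solution of order $N$ by one of lower order.

\begin{lem}\label{reduce}
Fix $L,\delta>0$ and let $\rho$ be large. Assume that $|p_j|\le L\rho^j$ for $j<N$, and that for some $k$ and some $0\le r\le N-k$
\[
|\tau_k|\ge\delta\rho^{n_k},\qquad 1\le|s|\rho^{N-2k}\le\rho^r .
\]
For $k=0$ the lower bound on $|s|$ may be dropped. Put $\ell=N-2k-r$. Then there is a polynomial $\chi^\flat=f_1w^{r-1}+\dots+f_r$, with $|f_j|\le C|s|\rho^{N-2k-j}$, such that
\begin{equation}\label{red}
\bigl|\cB_N[g\chi]-e^{i\ell\vartheta}\cB_r[g\beta^\ell\chi^\flat]\bigr|\le Ca/\rho
\end{equation}
whenever $g$ and $1/g$ are holomorphic and bounded by $L$ in the closed disc. Its first coefficients are
\begin{equation}\label{f12}
f_1=(-1)^ks\,\tau_{k+1}/\tau_k\quad(r\ge1),\qquad f_2=f_1'\quad(r\ge2).
\end{equation}
The constant $C$ and the lower bound on $\rho$ depend on $N$, $L$ and $\delta$. They depend on $c$ and $\lambda_1$ only if $c>0$.
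\end{lem}

\begin{proof}
Let $\hat Y(u)$ be the matrix $Y$ of \eqref{Vk} for the function $\exp(\sum\rho^{-j}p_ju^j)$. By the hypotheses its coefficients are bounded. With $\hat s=s\rho^{N-2k}$, uniqueness gives
\[
Y(w)=\diag(1,\hat s)\,\hat Y(\rho w)\,\diag(1,\hat s)^{-1}.
\]
Hence on $\Gamma$ the diagonal entries of $Y$ are $1+O(1/\rho)$, and
\[
Y_{12}=O\bigl(|\hat s|^{-1}\rho^{-1}\bigr),\qquad
-\frac{Y_{21}}{Y_{11}}=\sum_{j\ge1}f_jw^{-j},\quad |f_j|\le|\hat s|(C/\rho)^j .
\]
If $k=0$, then $Y_{12}=0$. Put $F=\sum_{j\le r}f_jw^{-j}$, $\chi^\flat=w^rF$, $D=\diag(w^{N-k},w^k)$ and
\[
\widetilde V=\begin{pmatrix}1&0\\-F&1\end{pmatrix}D=W_r(\chi^\flat)\diag(w^{N-k-r},w^k).
\]
Then
\[
\widetilde V^{-1}V_k=D^{-1}\begin{pmatrix}Y_{11}&Y_{12}\\Y_{21}+FY_{11}&Y_{22}+FY_{12}\end{pmatrix}D .
\]
On $\Gamma$ we have $Y_{21}+FY_{11}=O(|\hat s|\rho^{-r-1})$ and $FY_{12}=O(\rho^{-2})$. By the bounds on $|\hat s|$, the whole matrix is $I+O(1/\rho)$. This remains true when $V_k$ and $\widetilde V$ are both multiplied on the right by $\diag(g,1)E^{-1}$. Lemma~\ref{compare}, identity \eqref{diag} and Lemma~\ref{shift} now give \eqref{red}.

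To prove \eqref{f12}, apply Cramer's rule to the Toeplitz system for the second row of $V_k$. Bordering this system by the equation for the coefficient of $w^{N-k-1}$, or of $w^{N-k-2}$, produces the determinant $\tau_{k+1}$, or $\tau_{k+1}'$. We obtain
\[
-Y_{21}=\frac{(-1)^ks}{\tau_k}\Bigl(\frac{\tau_{k+1}}w+\frac{\tau_{k+1}'}{w^2}+\cdots\Bigr),\qquad
Y_{22}=1-\frac{\tau_k'}{\tau_kw}+\cdots .
\]
Since $\det Y=1$, we have $Y_{11}=1+\tau_k'/(\tau_kw)+\cdots$. Division gives \eqref{f12}.
\end{proof}

\section{Breather positon solutions}

We now treat plane wave and zero seeds together. The flows of order at most $d$ of the NLS hierarchy \cite{AKC} have eigenfunctions of the form \eqref{psi}. There $P$ is a real polynomial of degree less than $d$, whose coefficients are linear in $x$ and the times. Let $\bx\in\mathbb R^d$ be the vector of these coefficients. For the ENLSE, $d=4$ and $|\bx|$ is comparable to $|x|+|t|(1+|\alpha|+|\gamma|)$.

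\begin{thm}\label{local}
Fix $N$, $d\ge2$, $c\geq0$, $\lambda_1\ne ic$ and $\mathcal N$. Put
\[
m=\lfloor d/2\rfloor\quad\text{if }c=0,\qquad m=\lceil d/2\rceil\quad\text{if }c>0 .
\]
For every $\bx_0$ there are an exact solution $q^\flat$ of order at most $m$, with the same seed and eigenvalue, and a real constant $\phi_0$, such that
\[
|q_N(\bx)-e^{i\phi_0}q^\flat(\bx)|\le C(1+|\bx_0|)^{-1/m}\qquad\text{for }|\bx-\bx_0|\le1 .
\]
The constant $C$ is independent of $\bx_0$. For the ENLSE, $m=2$ and $C$ is independent of $\alpha$ and $\gamma$.
\end{thm}

\begin{proof}
We first show that the real linear map
\begin{equation}\label{inj}
\bx\mapsto\bigl(\im\theta(\lambda_1),\ \partial_\lambda\theta(\lambda_1),\ \dots,\ \partial_\lambda^m\theta(\lambda_1)\bigr)
\end{equation}
is injective. Put $\tilde\mu=\mu$ if $c>0$, and $\tilde\mu=1$ if $c=0$. Then $\tilde\mu\,\partial_\lambda\theta$ is a real polynomial of degree at most $2m$. If the right side of \eqref{inj} vanishes, this polynomial equals $C_0[(\lambda-\lambda_1)(\lambda-\lambda_1^*)]^m$ with $C_0$ real.

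We integrate along the segment $\lambda=-b/2+iy$, $0\le y\le a/2$, at whose lower end $\theta$ is real. Changing the sign of $\mu$ only changes the sign of $\theta$. So we may take $\tilde\mu$ continuous on the segment, with $\re\tilde\mu\ge0$ throughout and $\re\tilde\mu>0$ near $y=0$. If the segment passes through $ic$, the singularity of $1/\mu$ is integrable. Therefore
\[
0=\im\theta(\lambda_1)=C_0\int_0^{a/2}\Bigl(\frac{a^2}4-y^2\Bigr)^m\re\frac1{\tilde\mu}\,dy .
\]
The integral is positive. Hence $C_0=0$, $\theta$ is constant and $P=0$.

Now take $s$ and $p_j$ from $\chi=\mathcal Ne^{2i\theta}$ at $\bx_0$, and put
\[
\rho=1+\bigl|\log|s|\bigr|+\sum_{j\le m}|p_j|^{1/j}.
\]
The numbers $\log|s|$ and $p_j$ are affine functions of $\bx_0$. Injectivity gives $1+|\bx_0|\le C\rho^m$, and so $|p_j|\le C\rho^{j-1}$ for $m<j<N$. It is enough to prove the estimate with $C/\rho$ on the right. By Lemma~\ref{compare} we may assume that $\rho$ is large. Let $g=e^{2i(\theta(\bx)-\theta(\bx_0))}$, which is bounded together with $1/g$ for $|\bx-\bx_0|\le1$. Then $q_N(\bx)=e^{i\varphi}\cB_N[g\chi]$.

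If $|s|\le\rho^{-N}$, we apply Lemma~\ref{reduce} with $k=r=0$. If $|s|\ge\rho^N$, we do the same for $1/\chi$ and use \eqref{sym}.

In the remaining case $|\log|s||\le N\log\rho$. The scaled coefficients $\hat p_j=\rho^{-j}p_j$ then satisfy
\[
\tfrac12\le\sum_{j\le m}|\hat p_j|^{1/j}\le1,\qquad \hat p_j=O(1/\rho)\quad(m<j<N).
\]
By Lemma~\ref{gap} and compactness there is $\delta\in(0,1]$, independent of $\bx_0$, such that any $m$ consecutive indices include one with $|\tau_k|\ge\delta\rho^{n_k}$. Call such an index regular. Both $0$ and $N$ are regular. So there are regular indices $k<k+r$ with $r\le m$ and
\[
\rho^{2k-N}\le|s|\le\rho^{2k+2r-N}.
\]
If $|s|\le\rho^{2k+r-N}$, Lemma~\ref{reduce} applies with this $k$ and $r$. The function $e^{i\varphi}\cB_r[g\beta^\ell\chi^\flat]$ is an exact solution of order $r$, because $\beta^\ell\chi^\flat$ does not depend on $\bx$. If $|s|>\rho^{2k+r-N}$, we apply the lemma to $1/\chi$ and $1/g$ with the index $N-k-r$, which is allowed by \eqref{dual}. We then use \eqref{sym}.
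\end{proof}

The approximating solution is explicit. Suppose that $k-1$ and $k$ are both regular and that $\rho^{2k-2-N}\le|s|\le\rho^{2k-N}$. By \eqref{f12} and \eqref{dual}, the two cases at the end of the proof give the same formula,
\[
q_N=e^{i\varphi+i\ell\vartheta}\,\cB_1\Bigl[(-1)^{k-1}\beta(0)^\ell\,s\,\frac{\tau_k}{\tau_{k-1}}\Bigr]+O(1/\rho),\qquad \ell=N+1-2k .
\]
For $c>0$ this is the $k$th arm of the b-p solution, a single breather with known position and phase. For the ENLSE the only other possibility is that two neighbouring arms merge into a second order b-p solution, given again by \eqref{f12}.

For $c=0$ the number $m$ cannot be lowered. Take $N=m$, $\mathcal N=1$ and $\theta=y\bigl([(\lambda-\lambda_1)(\lambda-\lambda_1^*)]^m-|\lambda_1|^{2m}\bigr)$ with $y$ real and large. Then $\chi$ is a constant of modulus one modulo $w^m$, and so $|q_m|=ma$ at this $\bx$. Solutions of lower order have modulus at most $(m-1)a$.

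\section{Asymptotic analysis}

In this section $q_N$ is the smooth positon of \eqref{eq} with $c=0$ and $\mathcal N=1$, as in \cite{MPSR}. With $\kappa$ from \eqref{kappa}, define
\begin{gather*}
v=2b+(3b^2-a^2)\alpha+4b(a^2-b^2)\gamma,\qquad X=a(x-vt),\\
K=-4a^2\kappa t,\qquad M=-16a^4\gamma t,\qquad \rho=|K|+|M|^{1/2}.
\end{gather*}
Put $s=e^{2i\theta(\lambda_1)}$, so that $|s|=e^{-X}$. Expanding $\theta$ in powers of $w$ gives
\[
\chi=s\exp\bigl[-2Xw+(K+2w\re K)\,w(1+w)+iMw^2(1+w)^2\bigr].
\]
Thus
\begin{equation}\label{pj}
\begin{gathered}
p_1=K-2X,\qquad p_2=K+2\re K+iM,\\
p_3=2\re K+2iM,\qquad p_4=iM .
\end{gathered}
\end{equation}
From now on $\tau_k$ and $\tau_k'$ are evaluated at $X=0$, so they do not depend on $x$. We write $\tau_k(X)$ for the value at general $X$.

Given $0<\delta\le1$, call $k$ \emph{regular} if $|\tau_k|\ge\delta\rho^{n_k}$, and \emph{singular} otherwise. For a singular $k$ with regular neighbours, let $\nu_k$ be a square root of $\tau_{k-1}\tau_{k+1}$ that is nearest to $\tau_k'$. Put
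\[
\eta_k=(-1)^{k-1}\frac{\nu_k}{\tau_{k-1}},\qquad \zeta_k=\frac{\tau_k}{\nu_k}.
\]

\begin{thm}\label{main}
There is $\delta_0>0$, depending only on $N$, such that for $0<\delta\le\delta_0$ the following holds with $C$ and $\rho_0$ depending only on $N$ and $\delta$. For all $a>0$ and all real $b,\alpha,\gamma,t$ with $\rho\ge\rho_0$, no two consecutive indices are singular, and
\begin{multline}\label{res}
\sup_{x\in\mathbb R}\,\Bigl|\,q_N-\sum_{k-1,\,k\ \mathrm{regular}}S_1\Bigl((-1)^{k-1}\frac{\tau_k}{\tau_{k-1}}\,s\Bigr)\\
-\sum_{k\ \mathrm{singular}}S_2\bigl(\eta_ks,\ \eta_ks\,(\zeta_k+N-2k-2X)\bigr)\Bigr|\le Ca\,\frac{\log^2\rho}{\rho}.
\end{multline}
At each $x$, all terms in the two sums except at most one are $O(a/\rho)$.
\end{thm}

\begin{proof}
By \eqref{pj}, at $X=0$ the scaled coefficients $\rho^{-j}p_j$ equal $(K/\rho,\,iM/\rho^2,\,0,\,0)$ up to $O(1/\rho)$. Here $|K/\rho|+|M/\rho^2|^{1/2}=1$. Lemma~\ref{gap} with $m=2$ and compactness give $\delta_0$ and the first assertion.

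Put $\Lambda=\log\rho$. For $|X|\le N\Lambda$ we have $|p_j|\le C\rho^j$, so the $j$th derivative of $\tau_k(X)$ with respect to $p_1$ is $O(\rho^{n_k-j})$. In particular
\begin{equation}\label{freeze}
\tau_k(X)=\tau_k\bigl(1+O(\Lambda/\rho)\bigr)\qquad\text{for regular }k .
\end{equation}
For singular $k$, the identity $n_{k-1}+n_{k+1}=2n_k-2$ shows that $|\nu_k|$ is comparable to $\rho^{n_k-1}$. Hence $|\eta_k|$ is comparable to $\rho^{N-2k}$, and $|\zeta_k|\le C\rho$.

Each term in \eqref{res} corresponds to two successive regular indices $j<l$. We assign to it the \emph{window} $\rho^{2j-N}\le|s|\le\rho^{2l-N}$, whose lower half is the part with $|s|\le\rho^{j+l-N}$. The windows cover the range $|X|\le N\Lambda$ and overlap only at their end points.

\emph{Step 1: symmetry.} Replacing $(x,t)$ by $(-x,-t)$ replaces $\chi$ by $1/\chi$, and so $q_N$ by $q_N^*$. By \eqref{dual} it sends $(\tau_k,\tau_k',\nu_k)$ to $(-1)^{n_k}(\tau_{N-k},-\tau'_{N-k},-\nu_{N-k})$. Thus $\zeta_k$ goes to $-\zeta_{N-k}$ and $\eta_k$ goes to $1/\eta_{N-k}$. The argument of the $k$th term $S_1$ goes to the reciprocal of that of the $(N+1-k)$th. By \eqref{sym} both sums are conjugated, while the windows are reversed. It is therefore enough to estimate each term below its window, to estimate $q_N$ for $|s|\le\rho^{-N}$, and to treat the lower half of each window.

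\emph{Step 2: below the windows.} Both kinds of term with index $k$ have windows that begin at $|s|=\rho^{2k-2-N}$. Write $|s|=\rho^{2k-2-N}e^{-y}$ with $y\ge0$. The argument of $S_1$ is then $O(1/\rho)$. The arguments of $S_2$ are $O(\rho^{-2})$ and $O(\rho^{-2}e^{-y}(\rho+y))$. By \eqref{S12} and \eqref{S2est}, the term is $O(a/\rho)$. With Step 1, this proves the last assertion of the theorem.

For $X\ge N\Lambda$ we truncate $\chi$ modulo $w^N$ and compare $W_N(\chi)$ with $W_N(0)$, for which $Q=0$. Lemma~\ref{compare} gives
\[
|q_N|\le Ca\,e^{-X}(\rho+X)^{N-1}\le Ca/\rho .
\]

\emph{Step 3: the window of a soliton.} Let $k-1$ and $k$ be regular. In the lower half of their window, \eqref{freeze} allows us to apply Lemma~\ref{reduce} with the index $k-1$, $r=1$, $g=1$ and $\delta/2$. It gives $q_N=S_1(f_1)+O(a/\rho)$, where
\begin{equation}\label{f1}
f_1=(-1)^{k-1}s\,\tau_k(X)/\tau_{k-1}(X).
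\end{equation}
By \eqref{freeze}, setting $X=0$ in the two determinants multiplies $f_1$ by $1+O(\Lambda/\rho)$. This changes $S_1$ by $O(a\Lambda/\rho)$.

\emph{Step 4: the window of a pair.} Let $k$ be singular and $\rho^{2k-2-N}\le|s|\le\rho^{2k-N}$. We apply Lemma~\ref{reduce} with the index $k-1$ and $r=2$, so that $\ell=N-2k$. Since $\beta=1+w$,
\[
q_N=S_2(f_2,\,f_1+\ell f_2)+O(a/\rho),
\]
with $f_1$ as in \eqref{f1} and $f_2=f_1'$. Both $f_2$ and $\chi_0:=\eta_ks$ are bounded in this range.

By the choice of $\nu_k$ we have $|\tau_k'+\nu_k|\ge|\nu_k|$. The Toda equation \eqref{toda} then gives $|\tau_k'-\nu_k|\le|\tau_k\tau_k''/\nu_k|$, and hence
\begin{equation}\label{nu}
\tau_k'/\nu_k=1+O(|\zeta_k|/\rho).
\end{equation}
Taylor's formula in $p_1$ now yields
\[
\frac{\tau_k(X)}{\nu_k}=\zeta_k-2X+O\Bigl(\frac{\Lambda(|\zeta_k|+\Lambda)}\rho\Bigr),\qquad
\frac{\tau_k'(X)}{\nu_k}=1+O\Bigl(\frac{|\zeta_k|+\Lambda}\rho\Bigr).
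\]
We also have \eqref{freeze} for $k-1$, and $\tau_{k-1}'(X)/\tau_{k-1}(X)=O(1/\rho)$. Put $\chi_1=\chi_0(\zeta_k+\ell-2X)$. Combining these estimates, and using $|\chi_0\zeta_k|\le|\chi_1|+C\Lambda$, we find
\[
|f_2-\chi_0|+|f_1+\ell f_2-\chi_1|\le C|\chi_0|\,\frac{\Lambda(|\zeta_k|+\Lambda)}\rho\le C(1+|\chi_1|)\frac{\Lambda^2}\rho .
\]
For large $\rho$, the gradient bound \eqref{S2est} is $O(a/(1+|\chi_1|))$ along the whole segment from $(\chi_0,\chi_1)$ to $(f_2,f_1+\ell f_2)$. Hence $q_N=S_2(\chi_0,\chi_1)+O(a\Lambda^2/\rho)$. Together with Step 2, this proves \eqref{res}.
\end{proof}

Each term $S_1$ in \eqref{res} is a soliton of modulus $a\sech(X-X_k)$, with centre $X_k=\log|\tau_k/\tau_{k-1}|$. Each term $S_2$ is, as a function of $x$, an exact profile of a second order positon. For fixed $\lambda_1$ the linear map $(t,\alpha t,\gamma t)\mapsto(K,M)$ is injective. So the error in \eqref{res} tends to zero as $|t|(1+|\alpha|+|\gamma|)\to\infty$, with no exceptional parameters. This includes $\kappa=0$, and it includes strong higher order dispersion at a fixed time.

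We next determine when \eqref{res} reduces to the logarithmic law. For $\gamma\neq0$, put $y=(b-\alpha/(4\gamma))/a$. Completing the square in \eqref{kappa} gives
\begin{equation}\label{square}
\frac{\kappa}{a^2\gamma}=-4y+i\Bigl(2-6y^2+\frac{3\alpha^2+8\gamma}{8a^2\gamma^2}\Bigr).
\end{equation}

\begin{thm}\label{classical}
For $|K|\ge2$,
\[
\sup_x\Bigl|\,q_N-\sum_{k=1}^NS_1\Bigl((-1)^{k-1}\frac{(k-1)!}{(N-k)!}\,K^{N+1-2k}s\Bigr)\Bigr|
\le Ca\Bigl(\frac{\log^2|K|}{|K|}+\frac{|M|}{|K|^2}\Bigr),
\]
where $C$ depends only on $N$. If $3\alpha^2+8\gamma\ge0$, then $\kappa\ne0$ and $|M|\le3|K|$ for every eigenvalue, so the last term can be omitted.
\end{thm}

\begin{proof}
Let $\varepsilon$ be the bracket on the right. If $\varepsilon$ is not small, the estimate follows from $|q_N|\le Na$. If it is small, then $|K|$ is large and comparable to $\rho$, and $p_j/K^j=O(\varepsilon)$ for $j\ge2$. By homogeneity, $\tau_k$ equals the value \eqref{hook} at $p_1=K$, multiplied by $1+O(\varepsilon)$. All indices are then regular for a suitable $\delta$ that depends only on $N$, and Theorem~\ref{main} gives the estimate.

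Now let $3\alpha^2+8\gamma\ge0$. If $\gamma=0$, then $M=0$ and $\kappa=a\alpha+i(1+3b\alpha)\ne0$. If $\gamma\ne0$, the right side of \eqref{square} has modulus at least $4/3$. This follows from its real part when $|y|\ge1/3$, and from its imaginary part otherwise. Hence $|M|/|K|=4a^2|\gamma|/|\kappa|\le3$.
\end{proof}

For $N=2$ the two centres are $X=\pm\log|K|$, which is the displacement \eqref{kappa} of \cite{MPSR}. For $\gamma=0$ we recover the logarithmic law of \cite{Sch,ZL}.

Suppose now that $3\alpha^2+8\gamma<0$. By \eqref{square}, $\kappa$ vanishes at exactly one eigenvalue $\lambda_*=(ia_*-b_*)/2$, namely
\[
b_*=\frac\alpha{4\gamma},\qquad a_*^2=-\frac{3\alpha^2+8\gamma}{16\gamma^2}.
\]
Differentiating \eqref{kappa} at this point gives
\begin{equation}\label{jac}
\kappa=8a_*\gamma(\lambda_1-\lambda_*)+O(|\lambda_1-\lambda_*|^2).
\end{equation}

Let $h_k(z)$ be the determinant $\tau_k$ for the function $\exp(2zw-w^2)$, whose coefficients are $H_j(z)/j!$ with $H_j$ the Hermite polynomials. Up to a constant factor, $h_k$ is the generalized Hermite polynomial $\operatorname{Wr}(H_{N-k},\dots,H_{N-1})$ of \cite{NY}. By Lemma~\ref{gap} and \eqref{toda}, its zeros are simple. For $N\ge3$ the polynomial $h_1=H_{N-1}/(N-1)!$ has zeros other than $z=0$.

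Define $\varpi=4a^2\sqrt{i\gamma t}$ and $z=K/(2\varpi)$. Then $\varpi^2=-iM$, $\rho=|\varpi|(1+2|z|)$ and
\begin{equation}\label{z}
z=-\frac{\kappa t}{2\sqrt{i\gamma t}},\qquad z^2=\frac{\kappa^2t}{4i\gamma}.
\end{equation}
For bounded $z$ and large $\rho$, homogeneity and \eqref{pj} give
\begin{equation}\label{herm}
\tau_k=\varpi^{n_k}\bigl(h_k(z)+O(1/\rho)\bigr),\qquad
\tau_k'=\varpi^{n_k-1}\bigl(\tfrac12\partial_zh_k(z)+O(1/\rho)\bigr).
\end{equation}
As $t>0$ increases, $z$ moves outwards along a ray. An index becomes singular when this ray passes close to a zero of $h_k$. We show that this can be a complete collision.

\begin{thm}\label{late}
Fix $\alpha$ and $\gamma$ with $3\alpha^2+8\gamma<0$, an order $N\ge3$, and a zero $z_*\ne0$ of some $h_k$. For every sufficiently large $t_*>0$ there is an eigenvalue $\lambda_1=\lambda_*+O(t_*^{-1/2})$ for which $\kappa^2t_*=4i\gamma z_*^2+o(1)$ and the positon $q_N$ has the following properties.
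\begin{enumerate}
\item[(i)] At time $t_*$, the solitons $k$ and $k+1$ form a second order positon at full compression, and
\[
\max_x|q_N(x,t_*)|=2a+O(t_*^{-1/2}\log^2t_*).
\]
\item[(ii)] Let $y>0$ be fixed and lie outside a certain finite set. At time $yt_*$, up to a uniform error $O(t_*^{-1/2}\log^2t_*)$, $q_N$ is a sum of $N$ solitons of amplitude $a$. Neighbouring solitons are at distance $a^{-1}\log t_*+O(1)$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $t=t_*$ and $\delta=\delta_0$, and fix a small $\varepsilon>0$. By \eqref{jac} and \eqref{z}, for large $t_*$ the disc $|z-z_*|\le\varepsilon$ parametrizes continuously a set of eigenvalues $\lambda_1=\lambda_*+O(t_*^{-1/2})$. On this disc $\rho$ is comparable to $t_*^{1/2}$. By \eqref{herm}, the index $k$ is singular there if $\varepsilon$ is small. By \eqref{nu}, $\tau_k'/\nu_k=1+O(\varepsilon+1/\rho)$, so $\nu_k$ depends continuously on $z$.

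Consider the continuous function
\[
G(z)=\frac{\zeta_k+N-2k-2\log|\eta_k|}{2\varpi}.
\]
Since $z_*$ is a simple zero and $\log|\eta_k|=O(\log\rho)$, formula \eqref{herm} gives
\[
G(z)=(z-z_*)(1+O(\varepsilon))+O(t_*^{-1/2}\log t_*).
\]
For small $\varepsilon$ and large $t_*$, the map $z\mapsto z-G(z)$ sends the disc into itself. By Brouwer's theorem $G$ has a zero, and this zero satisfies $z-z_*=O(t_*^{-1/2}\log t_*)$. We take the corresponding eigenvalue. Then \eqref{z} gives the relation for $\kappa^2t_*$.

At the point $X=\log|\eta_k|$, the $k$th term $S_2$ in \eqref{res} has $|\chi_0|=1$ and $\chi_1=0$. Its modulus there is $2a$. Every term has modulus at most $2a$, and at each $x$ at most one term is not $O(a/\rho)$. This proves (i).

At time $yt_*$ the variable \eqref{z} tends to $\sqrt y\,z_*$ as $t_*\to\infty$. We exclude the finitely many $y$ for which this is a zero of one of $h_1,\dots,h_{N-1}$. For any other $y$, formula \eqref{herm} shows that all indices are regular for a sufficiently small fixed $\delta$. Theorem~\ref{main} then gives $N$ solitons, with
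\[
X_j-X_{j+1}=\log\Bigl|\frac{\tau_j^2}{\tau_{j-1}\tau_{j+1}}\Bigr|=2\log|\varpi|+O(1)=\log t_*+O(1).
\]
This proves (ii).
\end{proof}

For example, if $N=3$ then $h_1=2z^2-1$ and $h_2=2z^2+1$. The collision takes place at $t_*\approx2|\gamma|/|\kappa|^2$. At $t_*/2$, and again at $2t_*$, the three solitons are far apart.

Formula \eqref{herm} also shows that the term $|M|/|K|^2=1/(4|z|^2)$ in Theorem~\ref{classical} cannot be removed in general when $N\ge3$. For fixed $z\neq0$ away from the zeros of the $h_k$, the first soliton is displaced from its position in that theorem by $a^{-1}\log|H_{N-1}(z)/(2z)^{N-1}|+o(1)$. Near $\lambda_*$, the logarithmic law therefore sets in only for $|t|\gg|\gamma|/|\kappa|^2$.

\section{Conclusion}

We have extended the asymptotic analysis of the second order positon of the ENLSE to every order, in a form that is uniform in $\alpha$, $\gamma$ and the eigenvalue. Solitons and second order positons are the only structures present at large times, and explicit Toeplitz determinants give their positions and phases. The same reduction holds locally for b-p solutions, and for the whole hierarchy with a bound of about half the order of the flow.

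The sign of $3\alpha^2+8\gamma$ separates two kinds of behaviour. When it is nonnegative, the logarithmic law holds uniformly for all eigenvalues. This covers all parameter values plotted in \cite{MPSR}. When it is negative, separated solitons can return at arbitrarily late times and produce a peak of twice their amplitude.

We have kept $N$ fixed, have excluded the rogue wave eigenvalue $\lambda_1=ic$, and do not claim that the error rates are optimal. Whether the late collisions persist in the presence of radiation is not addressed here.

\end{document}
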